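\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}^{n-1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\dint}{\,{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Vaaler-type inequalities in Schatten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B_\infty^{n,m}$ be the set of complex $(n\times m)$-matrices of operator norm at most $1$, where $m\le n$. We prove a non-commutative version of Vaaler's theorem on sections of the cube. If $n\ge 2m$, every complex subspace of dimension $kn$ meets $\B_\infty^{n,m}$ in a set of volume at least $\vol(\B_\infty^{n,k})$, and we identify all cases of equality. For arbitrary $m\le n$, square matrices included, the inequality holds up to a factor $e^{-\pi k}$, so that the minimal volume radius is determined up to a factor $1+O(1/n)$. As a consequence, we find the exact rate at speed $n^2$ of the smallest section of proportional dimension and describe the subspaces attaining it. The main tool is a mean value inequality for sections of all Schatten $p$-balls, which also gives an asymptotically sharp bound for Gaussian means of Schatten norms on arbitrary subspaces.
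\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General introduction}

How small can a central section of a convex body be? For the cube this was asked by Good and answered by Vaaler \cite{V}: in every dimension, coordinate subspaces give the smallest sections. Meyer and Pajor \cite{MP} extended the result to $\ell_p^n$-balls, and Ball \cite{Ball} found sharp upper bounds. The survey \cite{NT} describes the theory that grew out of these theorems.

The non-commutative counterparts of the $\ell_p^n$-balls are the unit balls of the Schatten classes, with the operator norm ball in the role of the cube. Their volumes are well understood. Hua \cite{Hua} computed the volume of the complex operator norm ball, Saint Raymond \cite{SR} studied the asymptotics for general $p$, and Kabluchko, Prochno and Th\"ale determined the limiting constants \cite{KPTvol} and proved Sanov-type large deviations principles for the spectral measure of a uniform random point \cite{KPT}. These results use unitary invariance to reduce the problem to a log-gas.

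A section by a general subspace has no such invariance, and no formula for its singular value density is available. Gu\'edon and Paouris \cite[Proposition 3]{GP} found the order of the volume radius for subspaces of proportional dimension, and Akbas and Sra \cite{AS} used a determinantal barrier to prove Gaussian small ball estimates for the operator norm. Bounds of this kind allow a loss that is exponential in the dimension, which is the very scale of the large deviations in \cite{KPT}. The proofs in \cite{V,MP} rest on a product structure that the matrix ball lacks. We are not aware of an earlier sharp lower bound in the range of dimensions considered below.

In this paper we obtain such a bound for complex matrices. It says that the log-gas of $(n\times k)$-matrices is extremal among \emph{all} subspaces of dimension $kn$. The minimizers are the same spaces that are extremal in Flanders' theorem \cite{Fl} on linear spaces of matrices of bounded rank. The proof uses complex analysis and K\"ahler geometry in place of independence.

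\subsection{Results for the operator norm}

Throughout, $1\le m\le n$, and $\Mat_{n,m}$ is the space of complex $(n\times m)$-matrices with the Hilbert--Schmidt inner product and norm $|\cdot|$. For $0<p\le\infty$ let $\|X\|_p$ be the $\ell_p$-norm of the singular values of $X$, and let $\B_p^{n,m}:=\{X:\|X\|_p\le1\}$. We consider a complex subspace $E\subseteq\Mat_{n,m}$ and write
\[
D:=\dim_\C E\ge1,\qquad k:=D/n\in(0,m].
\]
The number $k$ need not be an integer. We denote Lebesgue measure on $E$ by $\vol$ or $\dint X$, and the orthogonal projection onto $E$ by $P_E$. A \emph{column space} is a subspace $\{X:XQ=X\}$, and a \emph{row space} is a subspace $\{X:QX=X\}$, where $Q$ is an orthogonal projection. Put
\begin{equation}\label{eq:v}
v_\ell(n,k):=\pi^{nk}\prod_{i=1}^n\frac{\Gamma(\ell+i)}{\Gamma(\ell+i+k)},\qquad \ell=0,1,2,\dots
\end{equation}
For integer $k$, the section of $\B_\infty^{n,m}$ by a column space of dimension $kn$ is a copy of $\B_\infty^{n,k}$, and its volume is $v_0(n,k)$ by Hua's formula.

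\begin{thm}\label{thm:main}
Let $E\subseteq\Mat_{n,m}$ be a complex subspace of dimension $D=kn\ge n$.
\begin{itemize}
\item[(i)] If $n\ge2m$, then
\[
\vol(\B_\infty^{n,m}\cap E)\ge v_0(n,k),
\]
with equality if and only if $E$ is a column space.
\item[(ii)] For all $m\le n$,
\[
\vol(\B_\infty^{n,m}\cap E)\ge e^{-\pi k}\,v_0(n,k).
\]
\end{itemize}
\end{thm}

\begin{rmk}
(a) The real dimension of $E$ is $2kn$. Hence, for every integer $k$, part (ii) determines the minimal volume radius up to the factor $e^{-\pi/(2n)}$.

(b) The range $D\le n$ is trivial. Every section contains the Hilbert--Schmidt ball, and a subspace of a single column gives nothing more.

(c) We expect that the factor $e^{-\pi k}$ can be dropped, but we have not proved this. The method is complex analytic and does not cover real, quaternionic or self-adjoint matrices.
\end{rmk}

For square matrices we obtain the exact rate on the large deviations scale, together with the structure of the minimizers.

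\begin{cor}\label{cor:rate}
Let $D_n/n^2\to\lambda\in(0,1)$. Then, with the minimum taken over all complex subspaces $E\subseteq\Mat_{n,n}$ of dimension $D_n$,
\begin{multline*}
\lim_{n\to\infty}\frac1{n^2}\log\min_E\vol\big(\sqrt n\,\B_\infty^{n,n}\cap E\big)\\
=\lambda\log\pi+\frac{3\lambda}2+\frac{\lambda^2}2\log\lambda-\frac{(1+\lambda)^2}2\log(1+\lambda).
\end{multline*}
If a sequence $E_n$ of such subspaces attains this limit, then there are row or column spaces $F_n$ with $\|P_{E_n}-P_{F_n}\|_{\rm HS}=o(n)$.
\end{cor}

\subsection{Results for general Schatten norms}

Let $\Sph$ be the unit sphere of $\C^n$ and $\dint u$ its uniform probability measure. For $a>1$ define
\begin{equation}\label{eq:kappa}
\kappa(a):=\begin{cases}1&:n\ge2m\\ \big(ae^{1/a-1}\big)^{k/n}&:n<2m.\end{cases}
\end{equation}
The next theorem says that a stretch in a random direction shrinks column spaces the least, up to the factor $\kappa(a)$.

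\begin{thm}\label{thm:mean}
Let $0<p\le\infty$, $a>1$ and $g_u:=I+(\sqrt a-1)uu^*$. For every complex subspace $E\subseteq\Mat_{n,m}$ of dimension $kn$,
\[
\int_\Sph\vol\big(\{X\in E:\|g_uX\|_p\le1\}\big)\dint u\le\kappa(a)\,a^{-k}\,\vol(\B_p^{n,m}\cap E).
\]
\end{thm}

For column spaces the two sides agree when $\kappa(a)$ is replaced by $1$. If $m=n$, the same is true for row spaces, by the integral formula of Furstenberg and Tzkoni \cite{FT}.

We do not determine the extremal sections of $\B_p^{n,m}$ for finite $p$. For $p<2$ we can, however, solve the corresponding problem for Gaussian means. Let $G_E$ be the random matrix with density $\pi^{-D}e^{-|X|^2}$ on $E$, and write $G_{n,k}$ for $G_E$ when $E=\Mat_{n,k}$.

\begin{cor}\label{cor:gauss}
For $0<p<2$ there is a constant $C_p$ such that, for all $n\ge2$, all integers $1\le k\le m\le n$ and all complex subspaces $E\subseteq\Mat_{n,m}$ of dimension $kn$,
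\[
\E\|G_E\|_p^p\ge\big(1-C_p\,n^{-p/2}\log n\big)\,\E\|G_{n,k}\|_p^p .
\]
\end{cor}

\subsection{Organization of the paper}

Section \ref{sec:psh} states the two external results that we need. In Section \ref{sec:rep} we derive an integral representation, introduce a free energy and divide the proof into three steps. These are carried out in Sections \ref{sec:1}--\ref{sec:3}, and Section \ref{sec:cor} contains the proofs of the corollaries. The case $n=1$ is trivial, so we assume $n\ge2$ from now on.

\section{Plurisubharmonic functions and Monge--Amp\`ere energy}\label{sec:psh}

The first tool is Berndtsson's complex version of Pr\'ekopa's theorem; see \cite{B98} and \cite[Theorem 1.2]{B06}. Cordero-Erausquin \cite{CE} has used it to prove Santal\'o's inequality in $\C^n$.

\begin{proposition}\label{prop:B}
Let $U\subseteq\C$ be a disc, and let $\phi$ be plurisubharmonic on $U\times\C^D$ with $\phi(z,e^{i\theta}x)=\phi(z,x)$ for all real $\theta$. If the integrals are finite, then $z\mapsto-\log\int_{\C^D}e^{-\phi(z,x)}\dint x$ is subharmonic.
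\end{proposition}

We apply it to spectral potentials. Call a smooth non-decreasing function $q$ on $[0,\infty)$ \emph{admissible} if $x\mapsto q(e^x)$ is convex, all derivatives of $q$ grow at most polynomially, and $q(y)\ge cy^c-C$ for some $c,C>0$. Examples are $(y+\varepsilon)^{p/2}$ with $p,\varepsilon>0$, and non-constant polynomials with non-negative coefficients.

For admissible $q$, the function $X\mapsto\Tr q(X^*X)$ is plurisubharmonic. Indeed, let $s_1\ge\dots\ge s_m$ be the singular values of $X$. By convexity, $\sum_jq(s_j^2)$ is a supremum of functions $\sum_jc_j\log s_j+\text{const}$ with $c_1\ge\dots\ge c_m\ge0$. These are plurisubharmonic, because $\log(s_1\cdots s_j)=\log\|\Lambda^jX\|_\infty$ is, and the supremum is continuous.

For the second tool, equip $\CP$ with the form $\omega:=n\,i\partial\bar\partial\log|\xi|^2$, which satisfies $\operatorname{Ric}\omega=\omega$. A smooth real function $f$ on $\CP$ is a \emph{K\"ahler potential} if $\omega_f:=\omega+i\partial\bar\partial f>0$. With $V:=\int\omega^{n-1}$, its Monge--Amp\`ere measure and energy are
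\[
\mu_f:=\frac{\omega_f^{n-1}}V,\qquad\cE(f):=\frac1{nV}\sum_{j=0}^{n-1}\int f\,\omega_f^j\wedge\omega^{n-1-j}.
\]
Each $\mu_f$ is a probability measure, $\mu_0$ is the image of $\dint u$, and $\cE(c)=c$ for constants $c$.

Suppose that $\omega_f$ is given at a point by the Hermitian matrix $H$. If $\partial h(x)=y^*x$ and $\partial h'(x)=y'^*x$ there, we put $\langle\partial h,\partial h'\rangle_f:=\Re y^*H^{-1}y'$. We also put $\Delta_fh:=\Tr(H^{-1}\partial\bar\partial h)$, where $\partial\bar\partial h$ is identified with its Hermitian matrix. Green's formula reads
\begin{equation}\label{eq:green}
\int h\,\Delta_fh'\dint\mu_f=-\int\langle\partial h,\partial h'\rangle_f\dint\mu_f .
\end{equation}
Along a smooth curve $f=f_\tau$ of K\"ahler potentials we have the standard formulas
\begin{equation}\label{eq:energy}
\frac{\rm d}{{\rm d}\tau}\cE(f)=\int\dot f\dint\mu_f,\qquad
\frac{{\rm d}^2}{{\rm d}\tau^2}\cE(f)=\int\big(\ddot f-\langle\partial\dot f,\partial\dot f\rangle_f\big)\dint\mu_f .
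\end{equation}
The following Moser--Trudinger--Onofri inequality is due to Ding and Tian \cite{DT}; see also the introduction of \cite{BB}.

\begin{proposition}\label{prop:DT}
Every K\"ahler potential $f$ on $\CP$ satisfies $\int e^{-f}\dint\mu_0\le e^{-\cE(f)}$.
\end{proposition}

\section{Integral representation, free energy and strategy of the proof}\label{sec:rep}

\subsection{Integral representation and free energy}

For a positive semi-definite $(m\times m)$-matrix $Y$ and an integer $\ell\ge0$, put
\[
W_\ell(Y):=\det(I-Y)^\ell\,\mathbf 1_{\{\|Y\|_\infty<1\}},\qquad Z_\ell:=\int_EW_\ell(X^*X)\dint X .
\]
Thus $Z_0=\vol(\B_\infty^{n,m}\cap E)$. Since $W_\ell(Y/\ell)\le e^{-\Tr Y}$, dominated convergence gives $\ell^DZ_\ell\to\pi^D$. The numbers \eqref{eq:v} have the same asymptotics, so
\begin{equation}\label{eq:limit}
\lim_{\ell\to\infty}\frac{Z_\ell}{v_\ell(n,k)}=1 .
\end{equation}
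One passes from $W_\ell$ to $W_{\ell+1}$ by a random stretch of rank one. This is a version of the classical beta integral behind Hua's formula.

\begin{lemma}\label{lem:beta}
Let $\xi\in\C^n$ have density proportional to $(1+|\xi|^2)^{-\ell-n-1}$. Then $(1+|\xi|^2)^{-1}$ has the beta distribution with parameters $\ell+1$ and $n$, and for all $X\in\Mat_{n,m}$,
\[
W_{\ell+1}(X^*X)=\E\,W_\ell\big(X^*(I+\xi\xi^*)X\big).
\]
\end{lemma}

\begin{proof}
The vector $\eta:=\xi/\sqrt{1+|\xi|^2}$ has density proportional to $(1-|\eta|^2)^\ell$ on the unit ball, which gives the first claim. For the second we may assume $\|X\|_\infty<1$. Put $Q:=(I-XX^*)^{-1}$, so that $X(I-X^*X)^{-1}X^*=Q-I$. With $y_+^0$ read as $\mathbf 1_{\{y>0\}}$,
\[
\frac{W_\ell(X^*(I+\xi\xi^*)X)}{W_\ell(X^*X)}=\big(1-\xi^*(Q-I)\xi\big)_+^\ell=\frac{(1-\eta^*Q\eta)_+^\ell}{(1-|\eta|^2)^\ell}.
\]
After the substitution $\eta\mapsto Q^{-1/2}\eta$, the expectation of the right-hand side equals $\det Q^{-1}=\det(I-X^*X)$.
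\end{proof}

For an admissible function $q$ and a positive definite $(n\times n)$-matrix $A$, we define the free energy
\[
\psi(A):=-\log\int_Ee^{-\Tr q(X^*AX)}\dint X .
\]
It is a smooth function of $A$. Let $T=T(A)$ be the Hermitian matrix determined by
\[
\psi\big(A^{1/2}(I+H)A^{1/2}\big)=\psi(A)+\Tr(TH)+O(|H|^2).
\]

\subsection{Strategy of the proof}\mbox{}

\smallskip\noindent\textbf{Step 1:} We show that $0\preceq T\preceq m$, and we derive two lower bounds for the complex Hessian of $\xi\mapsto\psi(I+\xi\xi^*)$. Nothing else about $E$ is used in Step 2.

\smallskip\noindent\textbf{Step 2:} These bounds make $u\mapsto\psi(I+(a-1)uu^*)$ a K\"ahler potential on $\CP$. A matrix inequality shows that its energy satisfies a second order differential inequality in $\log a$. Together with Proposition \ref{prop:DT}, this yields the mean value inequality.

\smallskip\noindent\textbf{Step 3:} By Lemma \ref{lem:beta} and Step 2, the ratio $Z_\ell/v_\ell(n,k)$ is non-increasing in $\ell$, up to a controlled error, and we conclude with \eqref{eq:limit}. The use of a monotone family ending at the Gaussian follows Meyer and Pajor \cite{MP}.

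\section{Step 1 -- Convexity of the free energy}\label{sec:1}

Let $z\mapsto h(z)$ be a holomorphic family of invertible $(n\times n)$-matrices. The map $(z,X)\mapsto h(z)X$ is holomorphic, so Proposition \ref{prop:B} shows that
\begin{equation}\label{eq:sub}
z\mapsto\psi\big(h(z)^*h(z)\big)\quad\text{is subharmonic.}
\end{equation}

\begin{lemma}\label{lem:T}
For every $A$ we have $0\preceq T\preceq m$ and $\Tr T=D$.
\end{lemma}

\begin{proof}
The function $\psi$ is monotone in $A$, so $T\succeq0$. Scaling gives $\psi(cA)=\psi(A)+D\log c$, so $\Tr T=D$. Now fix $u\in\Sph$ and put
\[
\varphi(\theta):=\psi\big(A^{1/2}(I+(e^\theta-1)uu^*)A^{1/2}\big).
\]
Applying \eqref{eq:sub} to $h(z)=(I+(e^z-1)uu^*)A^{1/2}$ shows that $\varphi$ is convex.

The subspace $E_0:=\{X\in E:u^*A^{1/2}X=0\}$ has codimension $d\le m$ in $E$. For $\theta\ge0$, restrict the integral defining $\varphi(\theta)$ to the matrices $X_0+e^{-\theta/2}X_1$, where $X_0\in E_0$, $X_1\in E\cap E_0^\perp$ and $|X_0|,|X_1|\le1$. This set has volume $ce^{-d\theta}$, and on it the potential is bounded uniformly in $\theta$. Hence $\varphi(\theta)\le m\theta+C$, and convexity gives $u^*Tu=\varphi'(0)\le m$.
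\end{proof}

Let $\chi(\xi):=\psi(I+\xi\xi^*)$. At a point $\xi=\sqrt{a-1}\,u$, with $a>1$ and $u\in\Sph$, we write
\[
A:=I+\xi\xi^*,\qquad T:=T(A),\qquad t:=u^*Tu,\qquad\sigma:=1-1/a .
\]

\begin{lemma}\label{lem:M}
There is a Hermitian matrix $M$ with
\begin{equation}\label{eq:M}
M\succeq T\qquad\text{and}\qquad M\succeq aT-(a-1)t
\end{equation}
such that, for all $\zeta\in\C^n$ and $\eta:=A^{-1/2}\zeta$,
\[
\partial_z\chi(\xi+z\zeta)\big|_{z=0}=\sqrt\sigma\,u^*T\eta,\qquad
\partial_z\partial_{\bar z}\chi(\xi+z\zeta)\big|_{z=0}=\frac1a\,\eta^*M\eta .
\]
\end{lemma}

\begin{proof}
The last formula defines $M$. Put $\tilde\psi(H):=\psi(A^{1/2}HA^{1/2})$ and $C:=\sqrt\sigma\,\eta u^*$. Since $A^{-1/2}\xi=\sqrt\sigma\,u$,
\[
\chi(\xi+z\zeta)=\tilde\psi\big(I+zC+\bar zC^*+|z|^2\eta\eta^*\big).
\]
This gives the first derivative. It also shows that $\frac1a\eta^*M\eta=\mathcal H+\eta^*T\eta$, where
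\[
\mathcal H:=\partial_z\partial_{\bar z}\tilde\psi(I+zC+\bar zC^*)\big|_{z=0}.
\]
The number $\mathcal H$ does not change when $C$ is replaced by $C^*$. We apply \eqref{eq:sub} to $h(z)=(I+zC^*)A^{1/2}$ and to $h(z)=(I+zC)A^{1/2}$, and obtain
\[
\mathcal H\ge-\Tr(TCC^*)=-\sigma\,\eta^*T\eta,\qquad
\mathcal H\ge-\Tr(TC^*C)=-\sigma t|\eta|^2 .
\]
These are the two bounds in \eqref{eq:M}.
\end{proof}

\section{Step 2 -- The mean value inequality}\label{sec:2}

The goal of this section is the following functional form of Theorem \ref{thm:mean}.

\begin{proposition}\label{prop:mean}
For every admissible $q$ and every $a>1$,
\[
\int_\Sph e^{-\psi(I+(a-1)uu^*)}\dint u\le\kappa(a)\,a^{-k}\,e^{-\psi(I)} .
\]
\end{proposition}

We study the function
\[
f_\tau(u):=\psi\big(I+(e^\tau-1)uu^*\big),
\]
which is smooth on $[0,\infty)\times\CP$. At a point with $a=e^\tau>1$ we keep the notation of Lemma \ref{lem:M} and set
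\[
\gamma:=\frac n\sigma,\qquad\beta:=\gamma-t,\qquad b:=Tu-tu\in u^\perp,\qquad N:=M+\beta .
\]
By Lemma \ref{lem:T},
\begin{equation}\label{eq:basic}
\gamma>n,\qquad\beta>n-t\ge0,\qquad|b|^2\le t(n-t)\le\beta\gamma,
\end{equation}
and \eqref{eq:M} becomes
\begin{equation}\label{eq:N}
N\succeq\beta+T\succ0,\qquad N\succeq\gamma+a(T-t).
\end{equation}
With respect to the decomposition $\C u\oplus u^\perp$, we write
\[
N=\begin{pmatrix}N_{11}&\nu^*\\ \nu&N'\end{pmatrix},\qquad w:=N'^{-1}\nu,\qquad S:=N_{11}-\nu^*w>0 .
\]
The block inversion formula gives
\begin{equation}\label{eq:inv}
N^{-1}u=\frac{u-w}S,\qquad\Tr N^{-1}=\Tr N'^{-1}+\frac{1+|w|^2}S .
\end{equation}
Finally, we define
\[
\Xi:=\gamma-T-\beta\gamma N^{-1},\qquad
\cG:=S-\gamma-\beta+\beta\gamma\,\frac{1+|w|^2}S-\Re b^*w+\Tr\Xi .
\]

\subsection{An identity for the energy}

\begin{lemma}\label{lem:id}
Each $f_\tau$ is a K\"ahler potential. The function $P(\tau):=\frac{\rm d}{{\rm d}\tau}\cE(f_\tau)$ satisfies $P(0)=k$ and, for $\tau>0$,
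\[
P(\tau)=\int t\dint\mu_{f_\tau},\qquad(a-1)P'(\tau)+n\big(P(\tau)-k\big)=\int\cG\dint\mu_{f_\tau}.
\]
\end{lemma}

\begin{proof}
The function $f_0$ is constant, so $P(0)=\int_\Sph u^*T(I)u\dint u=D/n=k$.

Let $\tau>0$ and $u\in\Sph$. We use $z\in u^\perp\mapsto[u+z]$ as a chart of $\CP$; at $z=0$ the form $\omega$ has matrix $nI$. Put $g(r,z):=\chi(e^{r/2}(u+z))$ for real $r$. Then
\[
f_\tau(z)=g\big(\log(e^\tau-1)-\log(1+|z|^2),\,z\big).
\]
In the holomorphic coordinates $\xi=e^\varrho(u+z)$ of $\C^n$ we have $\chi=g(\varrho+\bar\varrho,z)$. At $e^\varrho=\sqrt{a-1}$, $z=0$, a tangent vector $(\alpha,x)\in\C\times u^\perp$ corresponds to $\eta=\sqrt\sigma\,\alpha u+\sqrt{a-1}\,x$. Lemma \ref{lem:M} therefore gives, at this point,
\begin{gather*}
g_r=\sigma t,\qquad\partial g(x)=\sigma\sqrt a\,b^*x,\\
g_{rr}=\frac\sigma a(N_{11}-\beta),\qquad\partial g_r(x)=\frac\sigma{\sqrt a}\,\nu^*x,\qquad\partial\bar\partial g=\sigma(N'-\beta),
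\end{gather*}
where $\partial$ and $\bar\partial$ act on $z$. The derivative of $\log(e^\tau-1)$ is $1/\sigma$, and $\dot\sigma=1/a$. By the chain rule, $f=f_\tau$ satisfies
\begin{gather*}
\dot f=t,\qquad\partial f(x)=\sigma\sqrt a\,b^*x,\\
\ddot f=\frac{N_{11}-\gamma}{a-1},\qquad\partial\dot f(x)=\frac{\nu^*x}{\sqrt a},\qquad\partial\bar\partial f=\sigma N'-n .
\end{gather*}
In particular $\omega_f$ has the matrix $\sigma N'\succ0$, and
\[
\ddot f-\langle\partial\dot f,\partial\dot f\rangle_f=\frac{S-\gamma}{a-1},\qquad
\Delta_ff=n-1-\gamma\Tr N'^{-1},\qquad
\langle\partial\dot f,\partial f\rangle_f=\Re b^*w .
\]
Now $\beta=\gamma-\dot f$, and $\gamma$ is constant on $\CP$. Thus \eqref{eq:green} with $h=\beta$ and $h'=f$ yields
\[
\int\Big(\beta\big(n-1-\gamma\Tr N'^{-1}\big)-\Re b^*w\Big)\dint\mu_f=0 .
\]
Adding this to \eqref{eq:energy}, we see that $(a-1)P'+n(P-k)$ is the $\mu_f$-integral of
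\[
S-\gamma+\beta\big(n-1-\gamma\Tr N'^{-1}\big)-\Re b^*w+nt-D .
\]
This expression equals $\cG$, by \eqref{eq:inv} and because $\Tr\Xi=n\beta+nt-D-\beta\gamma\Tr N^{-1}$.
\end{proof}

\subsection{A matrix inequality}

\begin{lemma}\label{lem:G}
We always have $\cG\ge-\sigma t$. If $n\ge2m$, then $\cG\ge0$.
\end{lemma}

\begin{proof}
Let $T_j$ and $\lambda_j$ be the eigenvalues of $T$ and $N$, both in increasing order. By \eqref{eq:N} and Weyl's monotonicity theorem, $\lambda_j\ge\beta+T_j$ and $\lambda_j\ge\gamma+a(T_j-t)$. The first bound gives
\[
\gamma-T_j-\frac{\beta\gamma}{\lambda_j}\ge\frac{T_j(t-T_j)}{\beta+T_j},
\]
which is non-negative if $T_j\le t$. If $T_j>t$, we use the second bound and the identity $a\beta-\gamma=a(n-t)$ to get
\[
\gamma-T_j-\frac{\beta\gamma}{\lambda_j}\ge\frac{a(n-T_j)(T_j-t)}{\gamma+a(T_j-t)}\ge\frac{(n-T_j)(T_j-t)}{\beta+T_j}.
\]
Since $T_j\le m\le n$, summation gives
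\begin{equation}\label{eq:trace}
\Tr\Xi\ge\sum_{j:\,T_j>t}\frac{(n-T_j)(T_j-t)}{\beta+T_j}\ge0 .
\end{equation}

\smallskip\noindent\textit{Case 1: arbitrary $m\le n$.}
We minimize first over $w$ and then over $S>0$. By \eqref{eq:trace} and \eqref{eq:basic},
\[
\cG\ge-\gamma-\beta+S\Big(1-\frac{|b|^2}{4\beta\gamma}\Big)+\frac{\beta\gamma}S\ge-(\gamma+\beta)+\sqrt{4\beta\gamma-|b|^2}.
\]
Here $4\beta\gamma-|b|^2=(\gamma+\beta)^2-(t^2+|b|^2)$ and $t^2+|b|^2\le nt$. Since $\sqrt{x^2-y}\ge x-y/x$ for $x>0$ and $0\le y\le x^2$, we obtain
\[
\cG\ge-\frac{nt}{\gamma+\beta}\ge-\frac{nt}\gamma=-\sigma t .
\]

\smallskip\noindent\textit{Case 2: $n\ge2m$.}
Write $e:=\Xi u=e_1u+e'$, with $e_1$ real and $e'\in u^\perp$. By \eqref{eq:inv},
\[
\beta\gamma\,\frac{u-w}S=\beta u-b-e .
\]
Hence $\beta\gamma/S=\beta-e_1>0$ and $w=(b+e')/(\beta-e_1)$. Substituting these into the definition of $\cG$ gives
\[
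\cG=\Tr\Xi+\frac{|e|^2+L}{\beta-e_1},\qquad L:=te_1+\Re b^*e'=\Re(Tu)^*\Xi u .
\]
By \eqref{eq:basic},
\[
\beta|e|^2+Le_1\ge\gamma e_1^2+\beta|e'|^2-|b|\,|e_1|\,|e'|\ge0 .
\]
This is equivalent to $(|e|^2+L)/(\beta-e_1)\ge L/\beta$, so $\cG\ge\Tr\Xi+L/\beta$.

It remains to bound $L$. Let $\Xi_+$ and $\Xi_-$ be the positive and negative parts of $\Xi$. The first inequality in \eqref{eq:N} implies $\Xi\succeq T(t-T)(\beta+T)^{-1}$. Moreover $T_j\le m\le n-T_j$. Therefore \eqref{eq:trace} yields
\[
\Tr\Xi_-\le\sum_{j:\,T_j>t}\frac{T_j(T_j-t)}{\beta+T_j}\le\Tr\Xi,\qquad\text{and so}\qquad\Tr\Xi_+\le2\Tr\Xi .
\]
We have $L=\Tr(R\,\Xi)$ with $R:=\frac12(Tuu^*+uu^*T)$. The eigenvalues of $R$ lie between $-\frac12(\rho-t)$ and $\frac12(\rho+t)$, where $\rho:=|Tu|\in[t,m]$. Consequently,
\[
L\ge-\frac{\rho-t}2\Tr\Xi_+-\frac{\rho+t}2\Tr\Xi_-\ge-\frac{3\rho-t}2\Tr\Xi .
\]
Finally $\frac12(3\rho-t)\le2m-t\le n-t<\beta$, and thus $\cG\ge0$.
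\end{proof}

\subsection{Proofs of Proposition \ref{prop:mean} and Theorem \ref{thm:mean}}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
Put $\epsilon:=0$ if $n\ge2m$, and $\epsilon:=1$ otherwise. Lemmas \ref{lem:id} and \ref{lem:G} give
\[
(e^\tau-1)P'(\tau)\ge nk-(n+\epsilon\sigma)P(\tau),\qquad\sigma=1-e^{-\tau}.
\]
The function $P_0(\tau):=nk/(n+\epsilon\sigma)$ is non-increasing, and $P_0(0)=k=P(0)$. Wherever $P<P_0$ we have $P'>0$, so $P-P_0$ is increasing there. It follows that $P\ge P_0\ge k(1-\epsilon\sigma/n)$ on $[0,\infty)$. Integrating from $0$ to $\tau=\log a$,
\[
\cE(f_\tau)\ge\psi(I)+k\log a-\frac{\epsilon k}n\Big(\log a-1+\frac1a\Big).
\]
Proposition \ref{prop:DT} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
For $p<\infty$, apply Proposition \ref{prop:mean} to $q(y)=(y+\varepsilon)^{p/2}$ and let $\varepsilon\downarrow0$. The claim follows from monotone convergence and the identity
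\[
\int_Ee^{-\|g_uX\|_p^p}\dint X=\Gamma(1+2D/p)\,\vol\big(\{X\in E:\|g_uX\|_p\le1\}\big).
\]
Next fix an integer $\ell\ge0$ and take $q_j(y):=y^j+\ell\sum_{i=1}^jy^i/i$. As $j\to\infty$, we have $e^{-\Tr q_j(Y)}\to W_\ell(Y)$ whenever $\|Y\|_\infty\ne1$, and $e^{-\Tr q_j(Y)}\le e^{1-\|Y\|_\infty}$. By dominated convergence,
\begin{equation}\label{eq:meanW}
\int_\Sph\int_EW_\ell\big(X^*(I+(a-1)uu^*)X\big)\dint X\dint u\le\kappa(a)\,a^{-k}Z_\ell .
\end{equation}
For $\ell=0$ this is the case $p=\infty$.
\end{proof}

\section{Step 3 -- From the ball to the Gaussian}\label{sec:3}

In this section $k\ge1$, and we abbreviate $v_\ell:=v_\ell(n,k)$.

\subsection{The inequalities}

\begin{proposition}\label{prop:mono}
For all $\ell\ge0$ we have $Z_\ell/v_\ell\le e^{\pi k}Z_0/v_0$. If $n\ge2m$, then $Z_\ell/v_\ell$ is non-increasing in $\ell$.
\end{proposition}

\begin{proof}
Let $x$ be beta distributed with parameters $\ell+1$ and $n$. Lemma \ref{lem:beta} and \eqref{eq:meanW} give
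\[
Z_{\ell+1}\le Z_\ell\,\E\big[\kappa(1/x)\,x^k\big],\qquad\text{while}\qquad
\E x^k=\prod_{i=1}^n\frac{\ell+i}{\ell+i+k}=\frac{v_{\ell+1}}{v_\ell}.
\]
This settles the case $n\ge2m$.

In general, let $r:=\ell+k\ge\ell+1$, and let $\tilde x$ be beta distributed with parameters $r+1$ and $n$. Then $\E[\kappa(1/x)x^k]=\E x^k\cdot\E\kappa(1/\tilde x)$. We use the bound $x^{-1}e^{x-1}\le1+(1-x)^2/(2x)$ on $(0,1]$, and Jensen's inequality with the exponent $k/n\le1$, to obtain
\[
\E\kappa(1/\tilde x)\le\Big(1+\frac{n(n+1)}{2r(r+n+1)}\Big)^{k/n}\le\Big(1+\frac{n^2}{(\ell+1)^2}\Big)^{k/n}.
\]
The claim follows because $\prod_{j\ge1}(1+n^2/j^2)=\sinh(\pi n)/(\pi n)\le e^{\pi n}$.
\end{proof}

Letting $\ell\to\infty$ and using \eqref{eq:limit} proves both inequalities of Theorem \ref{thm:main}. If $E$ is a column space, a linear change of variables shows that \eqref{eq:meanW} is an equality with $\kappa(a)$ replaced by $1$. In that case $Z_\ell/v_\ell$ is constant, and we recover Hua's formula $Z_0=v_0$.

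\subsection{The case of equality}

After unitary changes of basis in $\C^n$ and $\C^m$, the matrices $\E G_EG_E^*$ and $\E G_E^*G_E$ are diagonal. Put $p_{ij}:=\E|(G_E)_{ij}|^2\in[0,1]$. The two diagonals are then $r_i:=\sum_jp_{ij}$ and $c_j:=\sum_ip_{ij}$, and each sums to $D$. For $Y:=G_E^*G_E$, Wick's formula gives
\[
\E\Tr Y^2=\sum_ir_i^2+\sum_jc_j^2\le2n^3 .
\]
We define the defect
\begin{equation}\label{eq:defect}
\delta(E):=D(n+k)-\E\Tr Y^2=\sum_jc_j(n-c_j)-\frac1n\sum_{i<i'}(r_i-r_{i'})^2 .
\end{equation}
Since $c_j(n-c_j)=\sum_{i,i'}p_{ij}(1-p_{i'j})\ge\sum_{i<i'}|p_{ij}-p_{i'j}|$, we have
\begin{equation}\label{eq:defect2}
\delta(E)\ge\sum_{i<i'}|r_i-r_{i'}|\Big(1-\frac{|r_i-r_{i'}|}n\Big).
\end{equation}
If $F$ is the space spanned by the columns with $c_j\ge n/2$, then
\begin{equation}\label{eq:close}
\|P_E-P_F\|_{\rm HS}^2=\sum_j\min\{c_j,n-c_j\}\le\frac2n\sum_jc_j(n-c_j).
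\end{equation}

\begin{lemma}\label{lem:defect}
Let $0<R\le\ell/2$ and $\pi_R:=\Pro[\|Y\|_\infty\le R]$. With an absolute constant $C$,
\[
\log\frac{Z_\ell}{v_\ell}\ge\frac{\delta(E)}{2\ell}+\log\pi_R-\frac{1-\pi_R}{\pi_R}\,\frac{n^3}\ell-C\,\frac{n^4+nR^3}{\ell^2}.
\]
\end{lemma}

\begin{proof}
We have $\ell^DZ_\ell/\pi^D=\E[e^{\Tr Y}W_\ell(Y/\ell)]$, and $\log(1-y)\ge-y-y^2/2-y^3$ on $[0,1/2]$. Restricting to the event $\{\|Y\|_\infty\le R\}$ and applying Jensen's inequality there, we get
\[
\log\frac{\ell^DZ_\ell}{\pi^D}\ge\log\pi_R-\frac{\E\Tr Y^2}{2\ell\pi_R}-\frac{nR^3}{\ell^2}.
\]
On the other hand, $\Gamma'(y)/\Gamma(y)=\log(y-\frac12)+O(y^{-2})$ for $y\ge1$, and therefore
\[
\log\frac{\ell^Dv_\ell}{\pi^D}=-\frac1\ell\sum_{i=1}^n\int_0^k\Big(i+y-\frac12\Big)\dint y+O\Big(\frac{n^4}{\ell^2}\Big)=-\frac{D(n+k)}{2\ell}+O\Big(\frac{n^4}{\ell^2}\Big).
\]
Subtracting the two estimates proves the lemma.
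\end{proof}

Now suppose that $n\ge2m$ and $Z_0=v_0$. Then $Z_\ell\le v_\ell$ for all $\ell$, by Proposition \ref{prop:mono}. We apply Lemma \ref{lem:defect} with $R=\ell^{1/4}$ and let $\ell\to\infty$. Since $1-\pi_R=o(1/\ell)$, we obtain $\delta(E)\le0$.

As $|r_i-r_{i'}|\le m<n$, inequality \eqref{eq:defect2} forces all $r_i$ to be equal. By \eqref{eq:defect}, this gives $\sum_jc_j(n-c_j)=0$, and \eqref{eq:close} shows that $E$ is a column space. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proofs of Corollaries \ref{cor:rate} and \ref{cor:gauss}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Put $k=D_n/n$. By \eqref{eq:v} and Stirling's formula,
\[
\frac1{n^2}\log\big(n^{nk}v_0(n,k)\big)\longrightarrow\lambda\log\pi-\int_0^1\!\!\int_0^\lambda\log(x+y)\dint y\dint x,
\]
and this is the value in the statement. The lower bound thus follows from Theorem \ref{thm:main}(ii). For the upper bound, let $E$ consist of $\lfloor k\rfloor$ full columns and $d<n$ entries of one further column. The section is then contained in the product of $\B_\infty^{n,\lfloor k\rfloor}$ and the unit ball of $\C^d$, so its volume is at most $e^\pi v_0(n,\lfloor k\rfloor)$.

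Suppose that $E=E_n$ attains the limit. By Proposition \ref{prop:mono}, $\log(Z_\ell/v_\ell)\le o(n^2)$ uniformly in $\ell$. The matrix $G_E$ has the law of $P_EG_{n,n}$, which is a conditional expectation of $G_{n,n}$. Hence
\[
\E\|G_E\|_\infty\le\E\|G_{n,n}\|_\infty\le(2+o(1))\sqrt n,
\]
and Gaussian concentration gives $\pi_{9n}\to1$. We apply Lemma \ref{lem:defect} with $R=9n$ and $\ell=Kn$, for a fixed integer $K\ge18$. This yields $\limsup_n\delta(E_n)/n^3\le C'/K$ with an absolute constant $C'$. As $K$ is arbitrary, $\delta(E_n)=o(n^3)$.

Pass to a subsequence along which the empirical distribution of the numbers $r_i/n$ converges. By \eqref{eq:defect2}, two independent samples from the limit are almost surely at distance $0$ or $1$. So the limit is either a Dirac measure or is supported on $\{0,1\}$.

In the first case, \eqref{eq:defect} gives $\sum_jc_j(n-c_j)=o(n^3)$, and \eqref{eq:close} provides column spaces at distance $o(n)$ from $E_n$. In the second case $\sum_ir_i(n-r_i)=o(n^3)$, and the transposed form of \eqref{eq:close} provides row spaces. Every subsequence has a further subsequence of this kind, which proves the claim.
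\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Write $G:=G_{n,k}$ and $L_x(X):=\log\det(I+xX^*X)$ for $x>0$. Since $\kappa(a)\le a^{k/n}$, Proposition \ref{prop:mean} with $q(y)=y$ gives
\[
\int_\Sph\E e^{-\theta|u^*G_E|^2}\dint u\le(1+\theta)^{-k(1-1/n)},\qquad\theta>0 .
\]
Let $\xi$ be an independent standard complex Gaussian vector in $\C^n$, so that $e^{-L_x(X)}=\E e^{-x|\xi^*X|^2}$. Taking $\theta=x|\xi|^2$ and using Jensen's inequality,
\[
\E e^{-L_x(G_E)}\le\big(\E(1+x|\xi|^2)^{-k}\big)^{1-1/n}=\big(\E e^{-L_x(G)}\big)^{1-1/n}.
\]
The function $L_x$ is $\sqrt{kx}$-Lipschitz on $\Mat_{n,k}$. Gaussian concentration therefore gives $\log\E e^{-L_x(G)}\le-\E L_x(G)+kx/4$. By Jensen's inequality once more,
\[
\E L_x(G_E)\ge\Big(1-\frac1n\Big)\Big(\E L_x(G)-\frac{kx}4\Big).
\]
Put $\alpha:=p/2\in(0,1)$. There is a constant $c_\alpha>0$ with
\[
\int_0^\infty L_x(X)\,x^{-1-\alpha}\dint x=c_\alpha\|X\|_p^p .
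\]
We integrate the previous inequality against $x^{-1-\alpha}\dint x$ over $(0,1]$, and use the bound $\E L_x(G)\le k\log(1+nx)$ on $(1,\infty)$. This gives
\[
\E\|G_E\|_p^p\ge\Big(1-\frac1n\Big)\E\|G\|_p^p-C_p'\,k\log n .
\]
Finally, $\E\|G\|_2^2=kn$ and $\E\|G\|_4^4\le2kn^2$. By H\"older's inequality, $\E\|G\|_p^p\ge kn^{p/2}/2$, and the corollary follows.
\end{proof}

\end{document}
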